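\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{nota}[equation]{Notation}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cliff}{Cliff}

\title[Slope, unitary rank and Clifford index]{Slope, unitary rank and Clifford index:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the slope inequalities of Riva and Stoppino for relatively minimal fibred surfaces. They all follow from one stronger bound, which depends on the minimum of the unitary rank $u_f$ and the Clifford index $c_f$. The argument adds a single term to Xiao's proof of the classical slope inequality.
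\end{abstract}

\maketitle

\section{Introduction}

Consider a relatively minimal fibred surface $f\colon S\to B$ whose general fibre $F$ has genus $g\geq 2$. Write $K_f=K_S-f^*K_B$, $\omega_f=\mathcal O_S(K_f)$ and $\chi_f=\deg f_*\omega_f$. The slope inequality of Xiao \cite{Xiao} and of Cornalba and Harris \cite{CH} states that
\begin{equation}\label{slope}
K_f^2\geq 4\frac{g-1}{g}\chi_f .
\end{equation}
We are concerned with its refinements in terms of three invariants:
\begin{itemize}
\item[-] the relative irregularity $q_f=q(S)-g(B)$;
\item[-] the rank $u_f\geq q_f$ of the unitary flat summand of the Hodge bundle $f_*\omega_f$;
\item[-] the Clifford index $c_f$ of $F$.
\end{itemize}

Barja and Stoppino \cite{BS} showed that the denominator $g$ in \eqref{slope} can be lowered to $g-\lfloor \min\{q_f,c_f\}/2\rfloor$, and Lu and Zuo \cite{LZ} lowered it to $g-q_f/2$. Riva and Stoppino \cite{RS} then proved
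\begin{equation}\label{RS1}
K_f^2\geq 2\frac{2g-2-m}{g-m}\chi_f \qquad\text{for } m=\min\{q_f,c_f\},
\end{equation}
together with the following bounds involving the unitary rank:
\begin{equation}\label{RS2}
K_f^2\geq
\begin{cases}
2\dfrac{2g-2-u_f}{g-u_f}\,\chi_f & \text{if } u_f\leq c_f,\\[3mm]
2\dfrac{(2g-2-c_f)(g-1-u_f)}{(g-1-c_f)(g-u_f)}\,\chi_f & \text{if } c_f\leq u_f<g.
\end{cases}
\end{equation}
(For $u_f=g$ the last coefficient is undefined, and $\chi_f=0$.)

\bigskip

In this note we obtain \eqref{RS1} and \eqref{RS2} from one statement.

\begin{thm*}[Theorem \ref{main}]
For every integer $m$ with $0\leq m\leq\min\{u_f,c_f\}$,
\[
K_f^2\geq 2\frac{2g-2-m}{g-m}\chi_f .
\]
\end{thm*}

\begin{rem}
When $q_f<c_f<u_f$, the coefficient obtained for $m=c_f$ is strictly larger than those of \eqref{RS1} and \eqref{RS2}. It is observed in \cite[Section 4]{RS} that the second line of \eqref{RS2} can be improved if the unitary summand has a flat subsheaf of suitable rank. The theorem requires no such subsheaf.
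\end{rem}

The proof in \cite{RS} has three stages. It first bounds the ratio of degree to dimension for sub-canonical systems. It then develops a form of Xiao's method that turns such a ratio into an inequality for an arbitrary subsheaf of a direct image (see \cite{Ben} for a further extension). Finally it selects, case by case, a subsheaf of $f_*\omega_f$ from one of the two Fujita decompositions. Hyperelliptic fibrations are handled by quoting \eqref{slope}.

Two observations let us bypass these stages. First, list the Harder--Narasimhan slopes $\mu_1\geq\dots\geq\mu_g$ of the Hodge bundle with multiplicity. The first $r=g-m$ of them already add up to $\chi_f$. We can stop at the index $r$ whether or not the filtration has a term of that rank, so there is no subsheaf to select. Second, for the indices $2,\dots,r$ Clifford's bound improves by the \emph{constant} $m$. If this constant is not converted into a ratio, it telescopes in Xiao's sum, and we get
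\begin{equation}\label{key}
K_f^2\geq 4\chi_f-2(\mu_1+\mu_r)+m(\mu_1+\mu_2).
\end{equation}
The theorem follows by comparing both parentheses with $2\chi_f/r$. The hyperelliptic case needs no separate treatment, and \eqref{slope} is not assumed.

The method remains Xiao's: for $m=0$, both \eqref{key} and the way we conclude from it are in \cite{Xiao}. We construct his nef divisors on $S$ itself, without blowing up, as in \cite{SSZ}. The two alternatives in the proof of Lemma \ref{clifford} are those used in \cite[Section 2]{RS}, and other refinements of Clifford's theorem were combined with Xiao's method earlier, for instance in \cite{BZ}.

Section \ref{sec:curves} contains the estimate on curves. Section \ref{sec:xiao} states the three standard facts that we quote and proves what we need of Xiao's method. The theorem is proved in Section \ref{sec:main} and illustrated in Section \ref{sec:ex}.

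\begin{nota}
The ground field is $\C$. The surface $S$ and the curve $B$ are smooth and projective, and $f$ has connected fibres. An effective divisor may be zero.
\end{nota}

\section{A Clifford-type inequality for sub-canonical divisors}\label{sec:curves}

\subsection{Preliminaries on the Clifford index}
Let $C$ be a smooth projective curve of genus $g\geq 2$. For $g\geq4$, $\cliff(C)$ is the largest integer such that
\begin{equation}\label{defcliff}
\deg D\geq 2h^0(D)-2+\cliff(C)\quad\text{whenever } h^0(D)\geq 2 \text{ and } h^1(D)\geq 2 .
\end{equation}
For $g\leq 3$ it is $0$ if $C$ is hyperelliptic and $1$ otherwise. Then \eqref{defcliff} still holds, since the only possible $D$ is a $g^1_2$ in genus $3$. One always has $0\leq\cliff(C)\leq (g-1)/2$; see \cite{ACGH}.

\subsection{The degree bound}

\begin{lemma}\label{clifford}
Let $0\leq m\leq\cliff(C)$ and $2\leq i\leq g-m$. If $Z$ is an effective divisor on $C$ with $h^0(K_C-Z)\geq i$, then
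\[
\deg(K_C-Z)\geq 2i-2+m .
\]
\end{lemma}

\begin{proof}
Put $D=K_C-Z$, so that $h^1(D)=h^0(Z)\geq1$. If $h^1(D)\geq 2$, apply \eqref{defcliff}. If $h^1(D)=1$, Riemann--Roch gives $\deg D=h^0(D)+g-2\geq i+(i+m)-2$.
\end{proof}

\section{Xiao's method for the Hodge bundle}\label{sec:xiao}

\subsection{Preliminaries on fibred surfaces}
We use the following standard facts.
\begin{enumerate}
\item[(a)] The divisor $K_f$ is nef (Arakelov; see \cite{Beau}).
\item[(b)] There is a splitting $f_*\omega_f=\mathcal A\oplus\mathcal U$, where $\mathcal A$ is ample or zero and $\mathcal U$ is unitary flat. By definition $u_f=\rk\mathcal U$. Moreover $\mathcal U$ contains $\mathcal O_B^{\oplus q_f}$, so $q_f\leq u_f$ (Fujita \cite{Fuj1,Fuj2}; see \cite{CD}).
\item[(c)] The pull-back of a semistable vector bundle under a finite morphism of smooth projective curves is semistable \cite[Lemma 6.4.12]{Laz}.
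\end{enumerate}

Let $0=\mathcal F_0\subset\dots\subset\mathcal F_l=f_*\omega_f$ be the Harder--Narasimhan filtration, whose successive quotients are semistable with strictly decreasing slopes $\deg/\rk$. For $1\leq i\leq g$, let $\mathcal E_i$ be the first term $\mathcal F_k$ of rank at least $i$, and let $\mu_i$ be the slope of $\mathcal F_k/\mathcal F_{k-1}$. Each slope is thus repeated as many times as the rank of its quotient, and $\mu_1+\dots+\mu_g=\chi_f$.

Non-zero quotient bundles of $\mathcal A$ have positive degree, and $\mathcal U$ is semistable of degree $0$. Hence the filtration is that of $\mathcal A$, followed by $f_*\omega_f$ if $\mathcal U\neq0$. Therefore
\begin{equation}\label{slopes}
\mu_1\geq\dots\geq\mu_g\geq 0,\qquad \mu_1+\dots+\mu_r=\chi_f\quad\text{for } g-u_f\leq r\leq g .
\end{equation}

\subsection{Xiao's nef divisors}
The evaluation map $f^*\mathcal E_i\to\omega_f$ is non-zero. Let $Z_i$ be the largest effective divisor along which it vanishes, so that $f^*\mathcal E_i\to\omega_f(-Z_i)$ is surjective outside a finite set. Since the $\mathcal E_i$ increase, $Z_1\geq\dots\geq Z_g\geq0$. Set
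\[
N_i=K_f-Z_i-\mu_iF,\qquad d_i=N_iF=2g-2-Z_iF .
\]
The next lemma is due to Xiao \cite[Lemma 3]{Xiao}. We include the usual argument.

\begin{lemma}\label{nef}
The $\mathbb Q$-divisors $N_i$ are nef. In particular $N_i^2\geq0$ and $d_i\geq 0$.
\end{lemma}

\begin{proof}
Let $\nu\colon\Gamma\to S$ be the normalisation of an irreducible curve in $S$. Put $\pi=f\circ\nu$ and $L=\nu^*(\omega_f(-Z_i))$. Evaluation gives a non-zero map $\pi^*\mathcal E_i\to L$.

If $\pi$ is constant, then $\pi^*\mathcal E_i$ is trivial, so $\deg\nu^*N_i=\deg L\geq0$. Otherwise take the first $\mathcal F_k\subseteq\mathcal E_i$ on whose pull-back the map is non-zero. Then $L$ receives a non-zero map from $\pi^*(\mathcal F_k/\mathcal F_{k-1})$, which is semistable by (c) and has slope at least $\mu_i\deg\pi$. Hence $\deg\nu^*N_i=\deg L-\mu_i\deg\pi\geq0$.
\end{proof}

Nef divisors meet effective ones non-negatively. So for $i\leq j$ we have
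\begin{align}
N_j^2-N_i^2&=(N_i+N_j)\bigl(Z_i-Z_j+(\mu_i-\mu_j)F\bigr)\geq(d_i+d_j)(\mu_i-\mu_j),\label{step}\\
K_f^2-N_j^2&=(K_f+N_j)(Z_j+\mu_jF)\geq 2d_j\mu_j .\label{top}
\end{align}
The second line also uses (a), $\mu_j\geq0$ and $K_fF\geq d_j$.

\section{Slope inequalities}\label{sec:main}

\begin{thm}\label{main}
Let $f\colon S\to B$ be a relatively minimal fibration of genus $g\geq2$, and let $m$ be an integer with $0\leq m\leq\min\{u_f,c_f\}$. Then
\[
K_f^2\geq 2\frac{2g-2-m}{g-m}\chi_f .
\]
\end{thm}

\begin{proof}
Put $r=g-m$, $d=2r-2+m$ and $\mu=\chi_f/r$. We must show that $K_f^2\geq 2d\mu$. Since $m\leq(g-1)/2$, we have $r\geq2$. By \eqref{slopes}, $\mu$ is the average of $\mu_1\geq\dots\geq\mu_r$, so $\mu_1+\mu_2\geq2\mu$.

On a general fibre $F=f^{-1}(t)$, the space $\mathcal E_i\otimes\C(t)\subseteq H^0(F,K_F)$ has dimension at least $i$, and its elements vanish on $Z_i|_F$. Lemma \ref{clifford} gives
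\begin{equation}\label{degrees}
d_i\geq 2i-2+m\qquad\text{for } 2\leq i\leq r .
\end{equation}
Add \eqref{step} for the pairs $(1,2),\dots,(r-1,r)$ and \eqref{top} for $j=r$. Using $N_1^2\geq0$, $d_1\geq0$ and \eqref{degrees}, we obtain
\begin{align*}
K_f^2&\geq\sum_{i=1}^{r-1}(d_i+d_{i+1})(\mu_i-\mu_{i+1})+2d_r\mu_r\\
&\geq\sum_{i=1}^{r-1}(4i-2)(\mu_i-\mu_{i+1})+(4r-4)\mu_r\\
&\qquad+m\bigl[(\mu_1-\mu_2)+2(\mu_2-\mu_r)+2\mu_r\bigr]\\
&=4\chi_f-2(\mu_1+\mu_r)+m(\mu_1+\mu_2),
\end{align*}
which is \eqref{key}. If $\mu_1+\mu_r\leq2\mu$, this is at least $(4r-4+2m)\mu=2d\mu$. If $\mu_1+\mu_r>2\mu$, add instead \eqref{step} for the pair $(1,r)$ and \eqref{top} for $j=r$. As $d_r\geq d$, this gives
\[
K_f^2\geq d(\mu_1-\mu_r)+2d\mu_r=d(\mu_1+\mu_r)>2d\mu .\qedhere
\]
\end{proof}

\begin{cor}[Riva--Stoppino \cite{RS}]
Inequalities \eqref{RS1} and \eqref{RS2} hold.
\end{cor}

\begin{proof}
Since $q_f\leq u_f$, we may take $m=\min\{q_f,c_f\}$, which gives \eqref{RS1}. For the first line of \eqref{RS2} take $m=u_f$. For the second take $m=c_f$, and note that $\chi_f\geq0$ and
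\[
\frac{g-1-u_f}{g-u_f}\leq\frac{g-1-c_f}{g-c_f}\qquad\text{when } c_f\leq u_f<g.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:single}
The coefficient in Theorem \ref{main} is at least $4$ exactly when $m\geq2$. In this range even the final case distinction is unnecessary. Indeed $\mu_r\leq\mu_2$, so \eqref{key} alone gives
\[
K_f^2\geq4\chi_f+(m-2)(\mu_1+\mu_2)\geq2d\mu .
\]
\end{rem}

\begin{rem}
The proof of $K_f^2\geq 2d\mu$ uses the value of $r$ only through the conditions $r\geq2$ and $g-u_f\leq r\leq g-m$. If $c_f\leq u_f\leq g-2$, we may therefore take $m=c_f$ and $r=g-u_f$, and get
\[
K_f^2\geq\Bigl(4+\frac{2c_f-4}{g-u_f}\Bigr)\chi_f .
\]
For $c_f\geq3$ this coefficient increases with $u_f$, whereas the one in the second line of \eqref{RS2} decreases.
\end{rem}

\section{An example}\label{sec:ex}

Suppose that $g=6$ and $u_f=c_f=2$, the values considered in \cite[Section 5]{RS}. With $m=2$ we have $r=4$, and the degrees $d_1,\dots,d_4$ are at least $0,4,6,8$ respectively. As in Remark \ref{rem:single}, a single sum gives the bound:
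\begin{align*}
K_f^2&\geq4(\mu_1-\mu_2)+10(\mu_2-\mu_3)+14(\mu_3-\mu_4)+16\mu_4\\
&=4\chi_f+2(\mu_2-\mu_4)\geq4\chi_f .
\end{align*}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.A.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. \textbf{267}, Springer, 1985.

\bibitem{BS} M.A.~Barja, L.~Stoppino, \emph{Linear stability of projected canonical curves with applications to the slope of fibred surfaces}, J. Math. Soc. Japan \textbf{60} (2008), 171--192.

\bibitem{BZ} M.A.~Barja, F.~Zucconi, \emph{On the slope of fibred surfaces}, Nagoya Math. J. \textbf{164} (2001), 103--131.

\bibitem{Beau} A.~Beauville, Appendix to O.~Debarre, \emph{In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France \textbf{110} (1982), 319--346.

\bibitem{Ben} H.~Benammar Ammar, \emph{Slope inequality for an arbitrary divisor}, arXiv:2302.00815.

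\bibitem{CD} F.~Catanese, M.~Dettweiler, \emph{Answer to a question by Fujita on variation of Hodge structures}, in Higher Dimensional Algebraic Geometry, Math. Soc. Japan, Tokyo, 2017, 73--102.

\bibitem{CH} M.~Cornalba, J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup. \textbf{21} (1988), 455--475.

\bibitem{Fuj1} T.~Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan \textbf{30} (1978), 779--794.

\bibitem{Fuj2} T.~Fujita, \emph{The sheaf of relative canonical forms of a K\"ahler fiber space over a curve}, Proc. Japan Acad. Ser. A \textbf{54} (1978), 183--184.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Ergeb. Math. Grenzgeb. \textbf{49}, Springer, 2004.

\bibitem{LZ} X.~Lu, K.~Zuo, \emph{On the slope conjecture of Barja and Stoppino for fibred surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 1025--1064.

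\bibitem{RS} E.~Riva, L.~Stoppino, \emph{The slope of fibred surfaces: unitary rank and Clifford index}, Proc. London Math. Soc. \textbf{124} (2022), 83--105.

\bibitem{SSZ} H.~Sun, X.~Sun, M.~Zhou, \emph{Remarks on Xiao's approach of slope inequalities}, arXiv:1608.03406.

\bibitem{Xiao} G.~Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

\end{thebibliography}

\end{document}
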